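# Long range correlations among driven Brownian particles for arbitrary interaction strength, range and particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large distance behavior of the steady distribution of $N$ interacting Brownian particles driven by a periodic force in $d\ge2$ dimensions. No expansion is made in the drive or in the strength or range of the interaction. We prove that the leading correlation is a sum of pair terms of $1/r^d$ type, and give an exact formula for their amplitude. The remainder is $O(r^{-(2d-1)+\epsilon})$, and for three particles we identify it as an explicit three-body term of order $r^{-(2d-1)}$. In a tilted periodic potential the pair term is generically nonzero. This includes interactions much shorter than the period, for which it had been reported absent.

## 1 Introduction

At equilibrium, the distribution of a few particles is known in closed form, and it factorizes as soon as the particles are out of each other's range. Under external driving no such formula is available, and the factorization can fail at all distances.

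For a conserved density with anisotropic dynamics and no detailed balance, fluctuating hydrodynamics predicts correlations of $1/r^d$ type [1,2]. Tasaki showed, beyond perturbation theory, that two lattice particles can already produce this decay, and that its presence depends on the transition rates [3]. Sasa then studied two Brownian particles in a tilted periodic potential in the plane [4]. He made a formal expansion for a weak interaction whose range $\xi$ is much larger than the period $\ell$. It gave a $1/r^2$ tail proportional to $D-\mu T$, the violation of the Einstein relation. Nakamura and Sasa treated many particles by coarse graining, again at lowest order in the interaction [5]. They found the tail for $\xi\gg\ell$ and none for $\xi\ll\ell$.

Correlations among three particles have been studied perturbatively. Hwang, Schmittmann and Zia found a singular three-point function in the field theory of driven diffusion [6]. Lefevere and Tasaki obtained three-body effective interactions in a high temperature expansion [7], and Metzger et al. recently found $r^{-2d}$ three-point correlations in mixtures [8]. Among rigorous results, Blanc, Le Bris and Lions constructed the invariant measure of a periodic diffusion with a localized defect for $d\ge3$ [9]. For three or more particles, however, collisions occur on an unbounded set even in relative coordinates, so they are not a localized defect.

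Here we remove the approximations of [4] and the restriction to two particles. Let $p_N$ be the steady density in infinite space, $\rho$ the one-particle density, and $R$ the smallest distance between particles. For every fixed $N$ and every $d\ge2$ we prove

$$
\frac{p_N}{\rho(x_1)\cdots\rho(x_N)}=1+\sum_{i<j}u(x_i,x_j)+O\big(R^{-(2d-1)+\epsilon}\big),\tag{1}
$$

where $u$ is the two-particle correlation. It has a quadrupolar $1/r^d$ tail, whose amplitude we express as an integral over the collision region. The exponent $2d-1$ cannot be improved. The Fourier formula of [4] is recovered for weak, long interactions. For weak, short interactions the tail survives, in contrast to [5], and at strong driving it has the opposite sign.

The main step is to show that $N$ particles spend little time in collisions, however strongly they attract. That a local perturbation is negligible on diffusive scales for $d\ge2$ is an idea due to Szász and Telcs [10]. We make it quantitative by induction on $N$ and combine it with the correctors and Bloch waves of periodic homogenization [11].

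Section 2 defines the model and states the results. Section 3 sets up an exact equation for the steady state, and Section 4 constructs its solution. Section 5 derives the pair correlation and its amplitude. Section 6 treats many body effects, and Section 7 concludes.

## 2 Model

We set the temperature, the friction constant and the period equal to one. The positions $X_1,\dots,X_N\in\mathbb R^d$, $d\ge2$, obey

$$
dX_i=\Big[F(X_i)-\sum_{j\ne i}\nabla V(X_i-X_j)\Big]dt+\sqrt2\,dw_i,\tag{2}
$$

with independent Wiener processes $w_i$. Here $F$ is any smooth $\mathbb Z^d$-periodic force, and $V$ is any smooth even function vanishing for $|r|\ge\xi$. The model of [4] has $N=d=2$ and

$$
F(x)=\big(f-U'(x^1)\big)e_1 .\tag{3}
$$

We write $x_{ij}=x_i-x_j$, $\langle r\rangle=1+|r|$ and $Q=[0,1)^d$. The generator is $\mathcal L=\mathcal L_0+W$, where

$$
\mathcal L_0=\sum_i\mathcal A_i,\quad \mathcal A=\Delta+F\cdot\nabla,\quad W=\sum_{i<j}W_{ij},\quad W_{ij}=-\nabla V(x_{ij})\cdot(\nabla_i-\nabla_j).\tag{4}
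$$

In a periodic box of large integer side $L$ there is a unique steady density $p_{N,L}$ with spatial mean one. In infinite space, a *steady solution* means a bounded solution of $\mathcal L^*p=0$ that is unchanged when all particles are shifted by the same lattice vector.

Let $\rho>0$ be the periodic solution of $\mathcal A^*\rho=0$ with $\int_Q\rho=1$. Put $\boldsymbol\rho=\prod_i\rho(x_i)$ and $v=\int_Q\rho F$. The Fredholm alternative provides $Y(x)=x+\chi(x)$ and a symmetric matrix $\omega(x)$, with $\chi$ and $\omega$ periodic, such that

$$
\mathcal AY=v,\qquad \mathcal A\omega_{ab}=2D_{ab}-2\nabla Y_a\cdot\nabla Y_b,\qquad D_{ab}=\int_Q\rho\,\nabla Y_a\cdot\nabla Y_b .\tag{5}
$$

The positive definite matrix $D$ is the diffusion tensor. Let $g_t$ be the Gaussian density of covariance $2Dt$, and let $G$ be the fundamental solution, $-\nabla\cdot D\nabla G=\delta$.

We prove four statements.

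**(I) Steady state.** As $L\to\infty$, $p_{N,L}$ converges locally uniformly to a steady solution $p_N$ that is bounded away from zero. Every steady solution is a multiple of $p_N$.

Put $q_N=p_N/\boldsymbol\rho$ and $u=q_2-1$. Let $M$ be the space of pairs $(y_1,y_2)$ modulo common lattice shifts. With $Y_{12}=Y(y_1)-Y(y_2)$, define

$$
B=\frac12\int_M p_2\,WH,\qquad J=\int_M p_2\,WY(y_1),\qquad H=Y_{12}\otimes Y_{12}+\omega(y_1)+\omega(y_2).\tag{6}
$$

Both integrands are supported in the compact set $|y_{12}|\le\xi$.

**(II) Pair correlation.** As $|x_{12}|\to\infty$,

$$
u(x_1,x_2)=\Psi(x_{12})+O(|x_{12}|^{-d-1}),\qquad \Psi=\frac12\sum_{a,b}B_{ab}\,\partial_a\partial_bG .\tag{7}
$$

The function $\Psi$ is homogeneous of degree $-d$. It vanishes identically away from the origin if and only if $B$ is a multiple of $D$.

**(III) Any number of particles.** Let $N\ge3$ and $E_N=q_N-1-\sum_{i<j}u(x_i,x_j)$. Let $R_1\le R_2$ be the two smallest of the numbers $\langle x_{ij}\rangle$, $i<j$. For every $\epsilon>0$ and all configurations,

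$$
|E_N|\le C_\epsilon\,R_1^{1-d}R_2^{-d+\epsilon}.\tag{8}
$$

**(IV) Three-body term.** As $R_1\to\infty$, $E_3=\Theta+O(R_1^{-(2d-1)-1/3})$, where

$$
\Theta=-2\sum_{\rm cyclic}\int_0^\infty ds\;g_{2s}(x_{12})\,\big(J\cdot\nabla\Psi*g_{3s/2}\big)\Big(\frac{x_1+x_2}2-x_3\Big)\tag{9}
$$

and $\Psi$ is read as a distribution. The function $\Theta$ is homogeneous of degree $-(2d-1)$. It is not identically zero if $J\neq0$ and the tail in (7) is nonzero.

Section 5.2 shows that these nonvanishing conditions are met in the model (3). Below, the constants $C,c>0$ may depend on $N,d,F,V$ and on the exponents, but not on $L$, times or positions.

## 3 Formulation

We regard the interaction as a source for the free dynamics. Let $K_t(y,x)$ be the transition density of one free particle from $y$ to $x$, and put $\mathbf K_t=\prod_iK_t(y_i,x_i)$. Define

$$\Gamma_t(z)=t^{-d/2}(1+|z|/\sqrt t)^{-\nu},$$

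where $\nu$ can be taken arbitrarily large and may change from line to line. With $z=x-y-vt$, we have for all $t>0$

$$
K_t\le C\,\Gamma_t(z),\qquad |\nabla_yK_t|\le Ct^{-1/2}\Gamma_t(z),\tag{10}
$$

and for $t\ge1$

$$
\begin{aligned}
K_t&=\rho(x)g_t(z)+O(t^{-1/2}\Gamma_t(z)),\\
\nabla_yK_t&=-\rho(x)\sum_a\nabla Y_a(y)\,\partial_ag_t(z)+O(t^{-1}\Gamma_t(z)).
\end{aligned}\tag{11}
$$

For $t\le1$, (10) follows from the usual short time Gaussian bounds [12]. For $t\ge1$ we use the Bloch representation

$$
K_t(y,x)=\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d}\,e^{ik\cdot(y-x)}\hat K_t(k),\qquad
\hat K_t(k)=\sum_{n\in\mathbb Z^d}K_t(y,x+n)e^{ik\cdot(x+n-y)}.\tag{12}
$$

Here $\hat K_t(k)$ is the kernel of the semigroup of $e^{-ik\cdot y}\mathcal Ae^{ik\cdot y}$ on periodic functions. Since $K_t>0$, we have $|\hat K_1(k)|<\hat K_1(0)$ for $k\notin2\pi\mathbb Z^d$, so this semigroup decays exponentially. At $k=0$ the generator has the simple eigenvalue $0$ and a spectral gap. Analytic perturbation theory therefore gives

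$$
\hat K_t(k)=\zeta(k)\,e^{t\lambda(k)}\phi_k(y)\rho_k(x)+O(e^{-ct}).\tag{13}
$$

The smooth even cutoff $\zeta$ has small support and equals one near $0$. The functions $\lambda,\phi_k,\rho_k$ are analytic in $k$, with $\phi_0=1$ and $\rho_0=\rho$. The error bound also holds for derivatives in $k$ and $y$. Expanding the eigenvalue equation reproduces (5), and so

$$
\lambda(k)=iv\cdot k-k\cdot Dk+O(k^3),\qquad
e^{ik\cdot y}\phi_k(y)=e^{ik\cdot Y(y)-\frac12k\cdot\omega(y)k+O(k^3)}.\tag{14}
$$

Insert (13) into (12), rescale $k$ by $\sqrt t$, and integrate by parts $\nu$ times. There are no boundary terms, because the integrand is periodic in $k$. This yields (11), and hence (10).

For two different pairs $\{i,j\}$ and $\{l,l'\}$, and $0\le\gamma<d$, (10) implies

$$
\int\langle y_{ll'}\rangle^{-\gamma}\,|W_{ij}\mathbf K_s(y,x)|\,dy\le Cs^{-1/2}\,\Gamma_{1+s}(x_{ij})\,\big(\langle x_{ll'}\rangle+\sqrt s\big)^{-\gamma}.\tag{15}
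$$

Here and below, $W$ acts on $y$, and no second pair is needed when $\gamma=0$. To check (15), take $l\notin\{i,j\}$ and integrate over $y_l$, using $\Gamma_s*\langle\cdot\rangle^{-\gamma}\le C(\langle\cdot\rangle+\sqrt s)^{-\gamma}$. Replacing $y_{l'}$ by $x_{l'}-vs$ costs only a change of $\nu$. Finally use $\Gamma_s*\Gamma_s\le C\Gamma_s$ and $|y_{ij}|\le\xi$.

Because $d\ge2$, the right side of (15) is integrable in $s$. Its integral is at most

$$
C\langle x_{ij}\rangle^{1-d}\big(\langle x_{ij}\rangle+\langle x_{ll'}\rangle\big)^{-\gamma}.\tag{16}
$$

Now let $p$ be a steady solution, or the periodic extension of $p_{N,L}$. Define $p^t(x)=\int p(y)\mathbf K_t(y,x)\,dy$. Since $\int p\,\mathcal L\mathbf K_t\,dy=0$,

$$
\partial_tp^t(x)=-\int p(y)\,W\mathbf K_t(y,x)\,dy,\qquad p^0=p.\tag{17}
$$

The rest of the paper analyzes this identity.

## 4 Analysis

### 4.1 Collisions are rare

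Let $\mathcal C$ be the set of configurations in which some pair is within distance $\xi$. Let $\mathcal T_t$ be the time spent in $\mathcal C$ up to time $t$. We show that

$$
\sup_x\mathbb E_x\mathcal T_t\le Ct^{1/4}\qquad(t\ge1),\tag{18}
$$

and that the same bound holds in the box for $1\le t\le L^2$.

We first note two consequences of (18). By Itô's formula,

$$
Y(X_i(t))-Y(X_i(0))=vt+m_i(t)+O(\mathcal T_t),\qquad m_i=\sqrt2\int\nabla Y(X_i)\cdot dw_i .
$$

The Markov property gives $\mathbb E_x\mathcal T_t^n\le n!\,(\sup_y\mathbb E_y\mathcal T_t)^n$. Put $\mathbf v=(v,\dots,v)$ and $\delta_t=\sup_{s\le t}|X_s-X_0-\mathbf vs|$. Then, for every $n$,

$$
\mathbb E_x\mathcal T_t^n\le C_nt^{n/4},\qquad \mathbb E_x\delta_t^n\le C_nt^{n/2}.\tag{19}
$$

Second, Itô's formula for $\omega(X_i)$ shows that the quadratic variation of $m_i$ is $2Dt$, with an error of mean size $O(\sqrt t)$. The $m_i$ are mutually orthogonal. By the martingale central limit theorem [13], $R^{-1}(X_{R^2s}-X_0-\mathbf vR^2s)$ converges as $R\to\infty$ to $N$ independent Brownian motions of covariance $2Ds$. This holds along any sequence of starting points.

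We prove (18) by induction on $N$, the case $N=1$ being trivial. By the induction hypothesis, (18) and both consequences hold for every *split system*. This means that the particles form two nonempty groups and the interaction between the groups is switched off. Only collisions within a group are then counted.

Measure the size of a configuration by

$$
\|x\|^2=\sum_i(x_i-\bar x)\cdot D^{-1}(x_i-\bar x),
$$

where $\bar x$ is the center of mass. If $\|x\|\ge R$, the particles fall into two groups separated by a gap of at least $cR$. Fix $c_0<1/2$ small enough that the gap stays above $cR/2$ while $\|X_s-x\|\le c_0R$. Let

$$
\sigma_R=\min\big(R^2,\ \inf\{s:\|X_s-x\|=c_0R\}\big).
$$

For large $R$, the process coincides with a split system up to time $\sigma_R$. Hence there is $R_0$ such that, for $\|x\|\ge R\ge R_0$,

$$
\mathbb E_x\mathcal T_{\sigma_R}\le CR^{1/2},\qquad \mathbb P_x(\sigma_R=R^2)\ge c,\tag{20}
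$$

and, for $\|x\|=R\geq R_0$,

$$
\mathbb E_x\|X_{\sigma_R}\|^{1/2}\ge(1+c)R^{1/2}.\tag{21}
$$

The last two bounds follow from the Brownian limit, taken along any sequence of starting points that would violate them. For (21), the limiting relative motion is isotropic for $\|\cdot\|$ and has dimension $(N-1)d\ge2$. The function $\|x\|^{1/2}$ is therefore strictly subharmonic for it away from $0$.

Define a *step* from $x$ as follows.

- If $\|x\|\ge R_0$, run the process for the time $\sigma_{\|x\|}$.
- If $\|x\|<R_0$, run it until $\|X\|=4R_0$. This takes a bounded mean time, since the drift is bounded and the noise is nondegenerate.

In both cases, the duration $\sigma$ of the step satisfies

$$
1+\mathbb E_x\mathcal T_\sigma\le C\big(\mathbb E_x\|X_\sigma\|^{1/2}-\|x\|^{1/2}\big).
$$

Let $R\ge4R_0$. Starting from $\|x\|<R$, repeat steps until one ends with $\|X\|\ge R$. The size at the end of every step is at most $2R$, and the right side above telescopes. So the procedure terminates, and its mean collision time is at most $CR^{1/2}$.

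A *cycle* consists of this procedure, if it is needed, followed by a run of duration $\sigma_R$. Given the past, each cycle has mean collision time at most $CR^{1/2}$. By (20) it lasts at least $R^2$ with probability at least $c$. Therefore

$$
\mathbb E_x\mathcal T_{R^2}\le CR^{1/2}\sum_{n\ge0}(1-c)^n,
$$

which is (18).

In the box, the particles leave a gap of length at least $L/N$ in each coordinate. Cut the torus in the middle of these gaps. The process then agrees with the one in infinite space while $\delta_t\le L/4N$. For $t\le cL^2$, (19) shows that this fails with probability at most $1/2$. Restarting at that moment, we find that $\theta(t)=\sup_x\mathbb E_x\mathcal T_t$ obeys $\theta(t)\le Ct^{1/4}+\theta(t)/2$. Subadditivity extends the resulting bound to $t\le L^2$.

### 4.2 The steady state

Let $p\ge0$ be as in (17), and put $\mathcal M(t)=\sup_xp^t(x)/\boldsymbol\rho(x)$. We take $t\ge1$, and also $t\le L^2$ in the box. Write $\mathsf B(z,R)$ for a ball in $\mathbb R^{Nd}$.

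By (10), the free dynamics carries at least half of the mass in $\mathsf B(z,\sqrt t)$ into $\mathsf B(z+\mathbf vt,C\sqrt t)$ in time $t$. Hence

$$
\int_{\mathsf B(z,\sqrt t)}p\le Ct^{Nd/2}\mathcal M(t).\tag{22}
$$

Only a small fraction of this bound can come from $\mathcal C$. For each $s$, a common lattice shift maps $\mathsf B(z,\sqrt t)$ into $\mathsf B(z+\mathbf vs,C\sqrt t)$, and it preserves $p$ and $\mathcal C$. Average over $s\le t$ and use the stationarity of $p$ under the interacting dynamics. This gives

$$
\begin{aligned}
\int_{\mathcal C\cap\mathsf B(z,\sqrt t)}p
&\le\frac1t\int p(y)\,\mathbb E_y\big[\mathcal T_t\,;\ \delta_t\ge|y-z|-C\sqrt t\,\big]\,dy\\
&\le Ct^{-3/4}\,t^{Nd/2}\mathcal M(t).
\end{aligned}\tag{23}
$$

The second line uses the Cauchy–Schwarz inequality, (19), and (22) on a covering by balls.

Combining (10), (17) and (23), we obtain $|\partial_tp^t|\le Ct^{-5/4}\mathcal M(t)$. The factor $t^{-5/4}$ is integrable, so Gronwall's inequality gives

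$$
\mathcal M(t)\le C\mathcal M(t'),\qquad |p^t-p^{t'}|\le Ct^{-1/4}\mathcal M(t')\qquad(1\le t\le t').\tag{24}
$$

We also use Harnack's inequality [14]. On a ball of fixed radius, the maximum of a nonnegative solution of $\mathcal L^*p=0$ is at most $C$ times its minimum. Together with (22) at $t=1$, it gives $p\le C\mathcal M(1)$.

*Infinite space.* By (24), $p^t$ converges uniformly as $t\to\infty$. By (11), $p^t/\boldsymbol\rho$ differs by $O(t^{-1/2})$ from a Gaussian average of $p$, whose gradient is also $O(t^{-1/2})$. The limit is therefore $\bar p\,\boldsymbol\rho$ for a constant $\bar p$, and $p\le C\bar p$.

By (24) there is a fixed time $t$ at which $p^t\ge\bar p\boldsymbol\rho/2$. By (10) and the upper bound, at least half of this comes from a ball of fixed radius. Harnack's inequality then yields

$$
c\,\bar p\le p\le C\,\bar p .\tag{25}
$$

*The box.* The normalization and (10) give $\mathcal M(L^2)\le C$, so $p_{N,L}\le C$ uniformly in $L$. Summing (15) over periodic images now gives

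$$|\partial_tp^t|\le Ct^{-1/2}(t^{-d/2}+L^{-d})\qquad\text{for all }t\ge1.$$

At time $L^3$, (11) shows that $p^{L^3}\to\boldsymbol\rho$ uniformly as $L\to\infty$. Integrating between $t$ and $L^3$, we find

$$|p^t-\boldsymbol\rho|\le Ct^{-1/2}+CL^{3/2-d}+o(1).$$

By interior elliptic estimates, every sequence $p_{N,L}$ has a locally uniformly convergent subsequence. Its limit $p_N$ is a nonnegative steady solution with $\bar p=1$, so it obeys (25).

*Uniqueness.* Let $p$ be any steady solution. Then $p-(\inf p/p_N)\,p_N$ is a nonnegative steady solution with infimum zero, and by (25) it vanishes. Thus the limit does not depend on the subsequence, and (I) is proved.

Integrating (17) gives the exact equation

$$
p_N(x)=\boldsymbol\rho(x)+\sum_{i<j}\int_0^\infty ds\int p_N(y)\,W_{ij}\mathbf K_s(y,x)\,dy .\tag{26}
$$

By (16), it converges absolutely and implies

$$
|q_N-1|\le CR_1^{1-d}.\tag{27}
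$$

Note also that $p_N$ is symmetric in the particles, because $p_{N,L}$ is.

## 5 Long range correlation

### 5.1 Two particles

Take $N=2$ in (26) and put $r=x_{12}$. By (15), times $s\le1$ contribute less than any power of $1/|r|$. For $s\ge1$, fold the $y$ integral onto $M$. Parseval's identity and (12) give

$$
\sum_nK_s(y_1+n,x_1)K_s(y_2+n,x_2)=\int\frac{dk}{(2\pi)^d}\,e^{ik\cdot(y_{12}-r)}\hat K_s(k;y_1,x_1)\hat K_s(-k;y_2,x_2).
$$

Insert (13) and integrate over $s$. Terms containing the error of (13) are smooth in $k$, so they too decay faster than any power. Up to such terms,

$$
p_2-\boldsymbol\rho=\int\frac{dk}{(2\pi)^d}\,e^{-ik\cdot r}\,\zeta(k)^2\rho_k(x_1)\rho_{-k}(x_2)\,\frac{e^{\Lambda(k)}S(k)}{-\Lambda(k)},\tag{28}
$$

where

$$
\Lambda(k)=\lambda(k)+\lambda(-k)=-2k\cdot Dk+O(k^4),\qquad
S(k)=\int_Mp_2\,W\big[e^{ik\cdot y_{12}}\phi_k(y_1)\phi_{-k}(y_2)\big].
$$

The function $S$ is analytic. It vanishes at $k=0$ because $W1=0$, and it is even by exchange symmetry. The source thus has neither a monopole nor a dipole moment.

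By (14), the bracket in $S$ equals $1+ik\cdot Y_{12}-\frac12k\cdot Hk+O(k^3)$. Hence $S(k)=-k\cdot Bk+O(k^4)$. The factor multiplying $e^{-ik\cdot r}$ in (28) is therefore $\boldsymbol\rho\,\zeta^2\hat\Psi$ plus a remainder, with

$$
\hat\Psi(k)=-\frac{k\cdot Bk}{2\,k\cdot Dk}.\tag{29}
$$

This is the Fourier transform of $\Psi$, and the cutoff changes $\Psi$ at large $r$ only by a rapidly decaying term.

The $n$th derivatives of the remainder are $O(|k|^{1-n})$, uniformly in $x_1,x_2$. On integrating by parts, a shell $|k|\simeq2^{-j}$ contributes $O(2^{-j(d+1)}(1+2^{-j}|r|)^{-n})$. The sum over $j$ is $O(|r|^{-d-1})$, which proves (7).

Finally, a homogeneous distribution of degree $-d$ supported at the origin is a multiple of $\delta$. So the tail vanishes exactly when (29) is constant. This completes (II).

### 5.2 The amplitude

Replace $V$ by $\alpha V$. We first show that **$B$ and $J$ are real analytic in $\alpha$ on the whole real line.**

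On the compact set $\{|y_{12}|\le\xi\}\subset M$, equation (26) reads $(1-\alpha\mathcal K)p_2=\boldsymbol\rho$. The operator $\mathcal K$ on continuous functions is independent of $\alpha$. By (15), it is the norm limit of the operators obtained by restricting $s$ to $[\eta,1/\eta]$. These have continuous kernels, so $\mathcal K$ is compact.

Suppose that $p=\alpha\mathcal Kp$, and extend $p$ to all of $M$ by this formula. For a test function $\varphi$,

$$\int p\,\mathcal L_0\varphi=\alpha\int_0^\infty ds\,\partial_s\!\int p\,We^{s\mathcal L_0}\varphi=-\alpha\int p\,W\varphi.$$

So $p$ is a steady solution. It tends to zero at large separation by (16), and hence vanishes by (I). Thus $1-\alpha\mathcal K$ is invertible for every real $\alpha$, which proves analyticity.

Now take the force (3) and a radial $V$. Then $D={\rm diag}(D_\parallel,1,\dots,1)$, and by symmetry $B$ is diagonal with equal transverse entries. Away from the origin,

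$$
\Psi=\frac A2\,\partial_1^2G,\qquad A=B_{11}-D_\parallel B_{22}.\tag{30}
$$

For $d=2$ and $r=(r^1,r^2)=(x,y)$, this reads

$$
\Psi=\frac{A}{4\pi D_\parallel^{3/2}}\,\frac{x^2/D_\parallel-y^2}{(x^2/D_\parallel+y^2)^2}.
$$

Clearly $A(0)=0$. To show that $A(\alpha)$ is not identically zero, we compute $A'(0)$.

The one-particle current is the constant $ve_1$, where $v$ now denotes a scalar. Hence $\nabla\cdot(\rho\nabla\varphi)=\rho\mathcal A\varphi-v\,\partial_1\varphi$ for any $\varphi$. Exchange symmetry and an integration by parts give

$$
B'(0)=\int_MV(y_{12})\rho(y_2)\,\nabla_{y_1}\!\cdot\big(\rho(y_1)\nabla_{y_1}H\big).
$$

By (5), $\mathcal A_1H$ equals $2D$ plus terms odd under exchange. The term $2D$ drops out of $A$, and the odd terms integrate to zero. Write $Y,\chi,\omega$ for the longitudinal components, which are functions of one variable. Then, for any range of $V$,

$$
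\begin{aligned}
A'(0)&=\int V(r)\,\kappa(r^1)\,dr,\\
\kappa(z)&=-v\int_0^1\rho(y)\Big[2Y'(y+z)\big(Y(y+z)-Y(y)\big)+\omega'(y+z)\Big]dy .
\end{aligned}\tag{31}
$$

Let $V(r)=V_0(r/\xi)$ with $\int V_0\ne0$. We consider the two limits of $\xi$.

*Long interactions.* The function $\kappa$ is a periodic function plus $z$ times another. As $\xi\to\infty$ only their means contribute, and the term linear in $z$ drops out because $V$ is even. The mean of the first function is $-2v\int_0^1(1-\rho)\chi$.

Differentiating $\mathcal AY=v$ in $f$ gives the mobility $\mu=dv/df=\int_0^1\rho Y'$. Since $(\rho Y')'=v(\rho-Y')$,

$$D_\parallel-\mu=\int_0^1\rho Y'\chi'=v\int_0^1(1-\rho)\chi.$$

Therefore

$$
A'(0)\Big/\!\int V\ \longrightarrow\ -2(D_\parallel-\mu)\qquad(\xi\to\infty).\tag{32}
$$

With (29), this reproduces the singular part of the Fourier formula in [4]. The real space expression printed after that formula has the opposite overall sign to its inverse transform.

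*Short interactions.* Directly from (31),

$$
A'(0)\Big/\!\int V\ \longrightarrow\ \kappa(0)=-v\int_0^1\rho\,\omega'\qquad(\xi\to0).\tag{33}
$$

We evaluate both limits at strong driving. With $F=f-U'$, the three functions solve

$$
-\rho'+F\rho=v,\qquad Y''+FY'=v,\qquad \omega''+F\omega'=2D_\parallel-2Y'^2 .
$$

A periodic solution of $\pm\varphi'+F\varphi=\psi$ satisfies $\max|\varphi|\le\max|\psi|/\min|F|$. Apply this to $\rho-1$, $Y'-1$, $\omega'$ and their derivatives, using $v=f-\int_0^1\rho U'$. As $|f|\to\infty$ we obtain $v=f+O(f^{-1})$ and

$$
\rho=1+\frac{U'}f+O(f^{-2}),\qquad Y'=1+\frac{U'}f+O(f^{-2}),\qquad \omega'=-\frac{4U'}{f^2}+O(f^{-3}).
$$

Since $\rho-1$, $Y'-1$ and $\omega'$ have mean zero, it follows that

$$
\kappa(0)=+\frac4{f^2}\int_0^1U'^2+O(f^{-3}),\qquad
-2(D_\parallel-\mu)=-\frac4{f^2}\int_0^1U'^2+O(f^{-3}).\tag{34}
$$

Thus, at strong driving, **weak short and weak long interactions with the same $\int V$ produce tails of equal size and opposite sign.**

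Both quantities in (34) are real analytic in $f$. For any nonconstant $U$, they therefore vanish for only finitely many $f$. For every other $f$, (31) is a nonzero linear functional of $V$. Hence $A'(0)\ne0$ for an open dense set of radial potentials, and in particular for $V_0(r/\xi)$ with $\xi$ small or large. For each such potential, **the $1/r^d$ tail is present at every coupling $\alpha$ outside a discrete set.**

The nonzero value of (33) disagrees with the conclusion of [5] for $\xi\ll\ell$. The difference is not a many body effect, since the term of first order in $\alpha$ in $p_{N,L}$ is exactly a sum over pairs, for all $N$ and $L$. We have not identified the step of the coarse graining at which the term is lost.

A direct formal check of (33) is available. For $V=\delta$, write the first order term of $p_2$ as $-V\boldsymbol\rho+\varphi$. Then $\mathcal L_0^*\varphi=-v\rho'\,\delta(x_{12})$. Projecting this source onto $\phi_k\phi_{-k}=1-k_1^2\omega+O(k^4)$ gives (33) again.

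The same integration by parts that led to (31) gives

$$
J'(0)=ve_1\int dr\,V(r)\int_0^1\rho(y)\,(\rho-Y')(y+r^1)\,dy .
$$

Let $U$ be odd and nonconstant, for example a sine, and let $f\ne0$. Then $Y'(y)=\rho(-y)$, so the inner integral at $r=0$ is $\frac12\int_0^1(\rho-Y')^2$. This is positive, since $\rho=Y'$ would force $F$ to be constant. For such $U$, large $f$ and small $\xi$, both $A$ and $J$ are therefore nonzero at all couplings outside a discrete set.

## 6 Many body effects

### 6.1 Any number of particles

For each pair define

$$
P_{ij}=p_2(x_i,x_j)\prod_{l\ne i,j}\rho(x_l),\qquad h_{ij}=\frac{p_N}{P_{ij}}-1 .
$$

Write $p_N=P_{ij}(1+h_{ij})$ in the $ij$ term of (26). Since $\rho$ is stationary for a free particle, the part $P_{ij}$ contributes exactly $\boldsymbol\rho\,u(x_i,x_j)$. Hence

$$
\boldsymbol\rho\,E_N=\sum_{i<j}\int_0^\infty ds\int P_{ij}h_{ij}\,W_{ij}\mathbf K_s\,dy .\tag{35}
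$$

We must show that $h=h_{12}$ is small when all other pairs are far apart, even if particles 1 and 2 collide.

Let $Z$ be the time reversal of the system in which only 1 and 2 interact. Its generator is

$$\varphi\mapsto P_{12}^{-1}(\mathcal L_0+W_{12})^*(P_{12}\varphi).$$

This operator annihilates the bounded function $h$ wherever no other pair collides. We need two properties of $Z$.

*The pair separates.* Splitting Fourier modes on $M\cong\mathbb T^d\times\mathbb R^d$ gives, for $0<\eta\le1$,

$$\|\varphi\|_2^2\le C\big(\eta^d\|\varphi\|_1^2+\eta^{-2}\|\nabla\varphi\|_2^2\big).$$

The semigroup of the pair and that of its reversal both satisfy $\frac d{dt}\int\varphi_t^2p_2=-2\int|\nabla\varphi_t|^2p_2$, and $c\le p_2\le C$. Nash's argument [15] then bounds the $L^1\to L^2$ norm of each by $Ct^{-d/4}$ for $t\ge1$. So the transition density on $M$ is at most $Ct^{-d/2}$, and

$$
\sup_x\mathbb E_x\langle Z_{12}(t)\rangle^{-\gamma}\le Ct^{-\gamma/2}\qquad(0<\gamma<d).\tag{36}
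$$

*Relative motion is diffusive.* By (7) and interior elliptic estimates, $|\nabla u|\le C\langle x_{12}\rangle^{-d}$. The drift of each $Z_i$ is therefore the periodic field $2\nabla\log\rho-F$ plus $O(\langle Z_{12}\rangle^{-d})$. By (36) with $\gamma=3/2$, the time integral of this correction has mean $O(t^{1/4})$. The derivation of (19) now applies, with the corrector of the reversed field. Up to time $t$, the displacement of every difference $Z_{ij}$ thus has $n$th moment at most $C_nt^{n/2}$.

Suppose that $|q_N-1|\le CR_1^{-\gamma}$ for some $0<\gamma<d$. Let $R'$ be the minimum of $\langle x_{ll'}\rangle$ over pairs other than $\{1,2\}$. The hypothesis and (7) give

$$|h|\le C\big(\langle x_{12}\rangle^{-\gamma}+R'^{-\gamma}\big).$$

Take $R'$ large and $t=R'^{2-2\eta}$ with small $\eta>0$. Except with probability $O(R'^{-n})$ for every $n$, no difference moves by more than $R'/2$ before time $t$. In that case no other pair collides. Optional stopping and (36) give

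$$
|h(x)|\le C\,\mathbb E_x\langle Z_{12}(t)\rangle^{-\gamma}+CR'^{-\gamma}\le CR'^{-\gamma(1-\eta)}.\tag{37}
$$

For bounded $R'$ this estimate is trivial. Insert it into (35) and use (15) and (16). The result is

$$
|E_N|\le CR_1^{1-d}R_2^{-\gamma'}\qquad\text{for every }\gamma'<\gamma .\tag{38}
$$

By (27), the hypothesis holds for $\gamma=d-1$. Since $2d-2\ge d$, (7) and (38) then show that it holds for every $\gamma<d$. A second application of (38) proves (III), and with it (1).

### 6.2 The three-body term

Let $N=3$. We first sharpen (37) for $|x_{12}|\le\xi$ and large $R'\simeq|x_{13}|$. Take $t=R'$. Except with probability $O(R'^{-n})$, all differences move by less than $R'^{2/3}$. Write $u_{ij}=u(Z_i,Z_j)$. By (7) and (8) with $\epsilon=1/6$,

$$
h(Z_t)=\frac{u_{13}+u_{23}+E_3}{1+u_{12}}=2\Psi(x_{13})+O(R'^{-d-1/3})+O\big(\langle Z_{12}\rangle^{1-d}R'^{-d+1/6}\big).
$$

Averaging, and using (36) with $\gamma=1$, we obtain

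$$
h(x)=2\Psi(x_{13})+O(|x_{13}|^{-d-1/3})\qquad(|x_{12}|\le\xi).\tag{39}
$$

Consider the $12$ term of (35). Times $s\le1$ are negligible, both there and in (9). For $s\ge1$, replace the kernels by their leading forms (11).

Next, divide the integration region into cells $\frac12(y_1+y_2)\in n+Q$, $y_3\in n'+Q$. In each cell, evaluate the Gaussian factors at $(y_1,y_2,y_3)=(n,n,n')$. Both replacements have errors with one more factor $s^{-1/2}$ than in (15). Taking $\gamma=d-\frac12$ there, their total is $O(|x_{12}|^{-2d+1/2})$, which is within the error claimed in (IV).

By exchange symmetry, $W_{12}Y(y_1)$ and $W_{12}Y(y_2)$ have the same integral against $P_{12}h$ over a cell. By lattice invariance this integral is a function $\beta(n-n')$. From (6) and (39),

$$
\beta(n)=2J\,\Psi(n)+O(|n|^{-d-1/3}).\tag{40}
$$

After division by $\boldsymbol\rho(x)$, the integrand at time $s$ has become

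$$
\sum_{n,n'}\beta(n-n')\cdot\nabla_n\big[g_s(x_1-vs-n)\,g_s(x_2-vs-n)\big]\,g_s(x_3-vs-n').
$$

The bracket equals $g_{2s}(x_{12})\,g_{s/2}(\frac12(x_1+x_2)-vs-n)$. Put $z_3=\frac12(x_1+x_2)-x_3$, and sum over $n'$ at fixed $n-n'$ by Poisson's formula. This gives

$$
-g_{2s}(x_{12})\Big[\sum_n\beta(n)\cdot\nabla g_{3s/2}(z_3-n)+O(e^{-cs})\Big].\tag{41}
$$

The Fourier coefficients of $\zeta\hat\Psi$ equal $\Psi(n)$ up to rapidly decaying terms. A Fourier series with coefficients $O(|n|^{-d-1/3})$ is Hölder continuous of order $1/3$. By (40), the Fourier series of $\beta$ is therefore bounded, and near $k=0$ it equals

$$2J\hat\Psi(k)+\beta_0+O(|k|^{1/3})$$

for some constant vector $\beta_0$. Consequently, the bracket in (41) is

$$
2\big(J\cdot\nabla\Psi*g_{3s/2}\big)(z_3)+\beta_0\cdot\nabla g_{3s/2}(z_3)+O\big(s^{-(d+4/3)/2}\big).
$$

After integration over $s$, the last term contributes $O(|x_{12}|^{-(2d-1)-1/3})$.

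The term with $\beta_0$ cancels in the sum over the three pairs. Indeed, the product

$$g_{2s}(x_{12})g_{3s/2}(z_3)=\int\prod_ig_s(x_i-y)\,dy$$

is symmetric in the particles. The gradient supplies a factor linear in $z_3$, and $z_1+z_2+z_3=0$. The remaining term is (9), and its homogeneity follows by rescaling $s$.

Finally, suppose that $J\ne0$ and that the tail is nonzero. Then $J\cdot\nabla\Psi(z)\ne0$ at some $z\neq0$, because $\Psi$ decays at infinity. Let $x_{12}\to0$ with $z_3=z$. The $12$ term of (9) diverges like $\int_0^1g_{2s}(x_{12})\,ds$, while the other two terms stay bounded. Thus $\Theta\not\equiv0$, which completes (IV). By the last example of Section 5.2, the exponent $2d-1$ in (1) is optimal.

## 7 Concluding remarks

The $1/r^d$ correlation between driven Brownian particles requires neither weak coupling nor a separation of scales. The exact criterion for it is that the collision tensor $B$ is not proportional to the diffusion tensor $D$. The combination $D-\mu T$ is what this criterion becomes for weak, long interactions.

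Sasa proposed to read $-\log p_N$ as an effective energy [4]. For fixed $N$ and well separated particles, (1) shows that its leading interaction is the sum of the pair potentials $-\Psi(x_{ij})$. The three-body correction arises because a collision displaces a pair in the direction $J$, through the quadrupole field of the third particle. We regard this as the microscopic counterpart, valid at any coupling, of the singular three-point function of [6]. In the plane it decays as $1/r^3$.

Our constants depend on $N$, so the results do not cover the thermodynamic limit at positive density. Hard cores are not covered either. We have identified the leading remainder only for $N=3$. At finite coupling, $B$ and $J$ are determined by the Fredholm equation of Section 5.2, which we have not solved in closed form.
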